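\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{\textbf{Prescribing Displacement Vectors:\\ the Optimal Range in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\ge2$ and a norm on $\R^d$. For $v\in\R^d\setminus\Q^d$ with best approximations $(q_n,p_n)$, put $\beta_n=q_{n+1}^{1/d}(q_nv-p_n)$. We prescribe, at every step and with arbitrary precision, the length and direction of $\beta_n$, together with the congruence class of $(q_n,p_n)$. The optimal range of lengths is $[0,h]$, where $h$ is the largest first minimum of a unimodular lattice in $\R^d$. We also prove that the possible values of $\lim\norm{\beta_n}$ form exactly the interval $[0,h]$, and that each value is taken on a set of Hausdorff dimension $d^2/(d+1)$.
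\end{abstract}

\section{Introduction}

We fix $d\ge2$ and an arbitrary norm $\norm{\cdot}$ on $\R^d$, with closed unit ball $B$. A term is printed in bold where it is defined.

Let $v\in\R^d\setminus\Q^d$. Its \textbf{best approximations} $w_n=(q_n,p_n)\in\N\times\Z^d$ are defined as follows: $q_0=1$, the point $p_n$ is a nearest integer point to $q_nv$, and $q_{n+1}$ is the least $q\in\N$ for which $qv$ is closer to $\Z^d$ than $r_n:=\norm{q_nv-p_n}$. The \textbf{short} and \textbf{long displacement vectors} are
\[
\alpha_n:=q_n^{1/d}(q_nv-p_n),\qquad \beta_n:=q_{n+1}^{1/d}(q_nv-p_n).
\]
The vector $v$ is \textbf{badly approximable} if $\inf\norm{\alpha_n}>0$, and \textbf{Dirichlet converging} if $\lim\norm{\beta_n}$ exists. The \textbf{Dirichlet spectrum} $\mathbb D$ is the set of all values of $\limsup\norm{\beta_n}$. The \textbf{limiting Dirichlet spectrum} $\mathbb D^{\lim}$, introduced by Agin \cite{Ag}, is the set of all values of $\lim\norm{\beta_n}$.

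Two constants govern these sets. Write $\lambda_1(L)$ for the least norm of a nonzero vector of a lattice $L$. Write $\Delta(K)$ for the least covolume of a lattice with no nonzero point in the interior of the symmetric convex body $K$. Put
\[
\boldsymbol{h}:=\max_{L\subset\R^d\text{ unimodular}}\lambda_1(L)=\Delta(B)^{-1/d},
\qquad
\boldsymbol{\gamma}:=\Delta([-1,1]\times B)^{-1/d}.
\]
Product lattices show that $h\le\gamma$. For $d=2$ we have $h=\gamma$, by a theorem of Chalk and Rogers \cite{CR} and Yeh \cite{Yeh}. One always has $\limsup\norm{\beta_n}\le\gamma$, with equality for almost every $v$ (see \cite{KR,AW}).

Akhunzhanov and Shatskov \cite{AS} treated the Euclidean plane. They showed that for any non-degenerate intervals $I_n\subset[0,\gamma]$ there is a $v$ with $\norm{\beta_n}\in I_n$ for all $n$. Akhunzhanov and Moshchevitin \cite{AM} obtained a badly approximable variant. Agin \cite{Ag} passed to an arbitrary norm on $\R^2$, with $\gamma$ replaced by
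\begin{equation}\label{agin}
\Big(\frac{4ac}{4D^2-1}\Big)^{1/4},\quad\text{where }\ \sqrt{ax_1^2+cx_2^2}\le\norm{x}\le D\sqrt{ax_1^2+cx_2^2}.
\end{equation}
He also confined the $\beta_n$ to a given double sector, and prescribed $q_n$ modulo $m$ subject to a recurrence condition. He asked whether arbitrary residues can be prescribed \cite[Remark 3]{Ag}.

Following work of Schleischitz \cite{Sc} and of Hussain, Schleischitz and Ward \cite{HSW}, Agin and Weiss \cite{AW} proved that $\mathbb D=[0,\gamma]$ for all $d\ge2$ and all norms, and they proved the same for matrices. Their method controls the upper limit. It does not control the individual terms, and it does not determine $\mathbb D^{\lim}$.

Here we solve the term-by-term problem in all dimensions and for all norms. Define
\[
\boldsymbol{\cS}:=\{b\in\R^d\mid \pm b\text{ are the only shortest vectors of some unimodular lattice}\}.
\]
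We shall see that $\cS$ is open and that $\sup_{b\in\cS}\norm b=h$. Call an ordered pair $(x,y)$ of nonzero vectors \textbf{obtuse} if $\norm{x-ty}\ge\norm x$ for all $t\ge0$. For the Euclidean norm this means $\langle x,y\rangle\le0$. Call two elements of $(\Z/m\Z)^{d+1}$ \textbf{independent} if they are linearly independent modulo every prime dividing $m$.

\begin{Theorem}\label{main}
Let $(U_n)_{n\ge0}$ be nonempty open subsets of $\cS$ such that, for every $n$, all pairs in $U_n\times U_{n+1}$ are obtuse.

Let $m\in\N$, and let $(z_n)_{n\ge0}$ be elements of $(\Z/m\Z)^{d+1}$ such that $z_0$ has first coordinate $1$ and $z_n,z_{n+1}$ are independent for every $n$.

Then there are continuum many $v\in\R^d\setminus\Q^d$, none of them badly approximable, such that for all $n\ge0$:
\begin{enumerate}[(A)]
\item \underline{length and direction:} $\beta_n\in U_n$;
\item \underline{congruence class:} $(q_n,p_n)\equiv z_n \pmod m$.
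\end{enumerate}
If only finitely many different sets occur among the $U_n$, then (A) and (B) also hold on a set of badly approximable vectors of Hausdorff dimension at least $d^2/(d+1)$.
\end{Theorem}

\noindent\textbf{Remark 1.} The hypotheses on $(z_n)$ are necessary. The geometric hypotheses are forced, in the limit, whenever $\beta_{n+1}$ is allowed to be very short. More precisely, if $\beta_n\to b\neq0$ and $\beta_{n+1}\to0$ along a subsequence, then $b$ is a shortest vector of a unimodular lattice, and $(b,u)$ is obtuse for every limit direction $u$ of $\beta_{n+1}$ (Proposition \ref{nec}). If $d=2$ or the norm is strictly convex, it follows that $b\in\overline{\cS}$. For other norms we do not prove this last assertion. The optimality statements below do not depend on it.

\begin{Corollary}\label{lengths}
Let $I_n\subset[0,h]$, $n\ge0$, be non-degenerate intervals, let $m\in\N$, and let $(k_n)_{n\ge1}$ be any integers. Then there are continuum many $v\in\R^d$ with
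\[
\norm{\beta_n}\in I_n\quad(n\ge0),\qquad q_n\equiv k_n\pmod m\quad(n\ge1).
\]
If $\inf|I_n|>0$, they can be taken badly approximable. The constant $h$ cannot be replaced by a larger one.
\end{Corollary}

This answers Agin's question. In the plane it gives the whole range $[0,\gamma]$ for every norm. When a sector is prescribed as well, the best constant depends on the sector. For a unit vector $u\in\R^2$ put
\[
\boldsymbol{\cA(u)}:=\max\{\,|\det(u,x)|\ \mid\ \norm x\le1,\ \norm{x-u}\le1\,\}.
\]

\begin{Corollary}\label{plane}
Let $d=2$. Let $\Omega$ be the union of the lines through $0$ making an angle at most $\delta>0$ with a given line, and put
\[
M(\Omega):=\max\{\cA(u)^{-1/2}\mid u\in\Omega,\ \norm u=1\}.
\]
If $I_n\subset[0,M(\Omega)]$ for all $n$, then in Corollary \ref{lengths} we may also require that all $\beta_n$ lie in $\Omega$, with consecutive ones in opposite quadrants. The constant $M(\Omega)$ cannot be replaced by a larger one.
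\end{Corollary}

\noindent\textbf{Remark 2.} A Euclidean triangle with sides at most $1$ has area at most $\sqrt3/4$. Applying this to the quadratic form in \eqref{agin} gives $M(\Omega)\ge(4ac/3)^{1/4}$. So $M(\Omega)$ is strictly larger than \eqref{agin}, for every sector, unless $D=1$. For example:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
norm on $\R^2$ & constant in \cite{Ag} & $M(\Omega)$, for every $\Omega$\\
\hline\hline
Euclidean & $(4/3)^{1/4}$ & $(4/3)^{1/4}$\\ \hline
maximum & $7^{-1/4}$ & $1$\\ \hline
$\ell^1$ & $\sqrt2\cdot7^{-1/4}$ & $\sqrt2$\\ \hline
\end{tabular}
\end{center}
In \cite{Ag}, any three consecutive best approximations form a basis of $\Z^3$. As noted there, this is incompatible with arbitrary residues, and we do not assert it.

\medskip
Corollary \ref{lengths} gives $[0,h]\subset\mathbb D^{\lim}\subset[0,\gamma]$. Our second theorem closes this gap and measures the level sets.

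\begin{Theorem}\label{limit}
For every $d\ge2$ and every norm on $\R^d$ the following hold.
\begin{enumerate}[(A)]
\item $\mathbb D^{\lim}=[0,h]$.
\item For each $c\in[0,h]$, the set $\{v\mid\lim\norm{\beta_n}=c\}$ has Hausdorff dimension $d^2/(d+1)$. So does the set of all Dirichlet converging vectors.
\item If some badly approximable vector is Dirichlet converging, then $d=2$ and the norm comes from an inner product.
\end{enumerate}
\end{Theorem}

The case $c=0$ of (B) is the theorem of Cheung \cite{Ch} and Cheung and Chevallier \cite{CC} on the dimension of the set of singular vectors, and we quote it. The exceptional case in (C) is illustrated by the Tribonacci vector with its adapted Euclidean norm \cite{CHM}. For the Euclidean norm on $\R^d$, part (A) says that $\max\mathbb D^{\lim}$ is the square root of Hermite's constant.

In view of \cite{AW} one might expect $\mathbb D^{\lim}=\mathbb D$ in general. This is false.

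\begin{Corollary}\label{gap}
We have $\mathbb D^{\lim}=\mathbb D$ if and only if $h=\gamma$. This holds for every norm on $\R^2$, and it fails for some norm on $\R^9$.
\end{Corollary}

Several ideas below come from earlier work. Building $v$ one best approximation at a time, with Kronecker's theorem supplying integer points, is the scheme of \cite{AS,Ag}. Trees of Farey lattices are the tool of \cite{Ch,CC}. Studying Farey lattices through expanding horospheres follows Marklof \cite{Ma}. Obtuseness is a form of the geometric condition under which Moshchevitin \cite{Mo} prescribed the directions of best approximations. The algebraic step which ends Section \ref{sec:ba} is in the spirit of Minkowski's work on periodic approximations \cite{Mi}.

\section{Reducing Theorem \ref{main} to Theorem \ref{step}}

We begin with the shape of $\cS$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

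\begin{Lemma}\label{star}
\begin{enumerate}[(a)]
\item The set $\cS$ is open and symmetric, and $tb\in\cS$ for $b\in\cS$ and $0<t\le1$. If the norm is strictly convex, every shortest vector of a unimodular lattice lies in $\overline{\cS}$.
\item There is an open cone $C$ such that $(x,-y)$ and $(-x,y)$ are obtuse for all $x,y\in C$, and such that every number in $(0,h)$ is the norm of a point of $\cS\cap C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Symmetry is clear. If $\pm b$ are the only shortest vectors of $L$, then by discreteness $\pm gb$ are the only shortest vectors of $gL$ for all $g\in SL_d(\R)$ near the identity. Hence $\cS$ is open.

Let $b$ be a shortest vector of a unimodular lattice $L$. Choose a linear form $\psi$ with $\psi(b)=\norm b$ and $|\psi|\le\norm{\cdot}$. Write $x=x'+x''$ with $x'\in\R b$ and $x''\in\ker\psi$, so that $\norm{x'}=|\psi(x)|\le\norm x$. For $\mu>1$ put $Q_\mu x=x'+\mu x''=\mu x-(\mu-1)x'$. Then $Q_\mu b=b$ and
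\[
\norm{Q_\mu x}\ge\norm x+(\mu-1)(\norm x-\norm{x'})\ge\norm x .
\]
If the norm is strictly convex, the last inequality is strict for $x\notin\R b$. So if $b$ was the only shortest vector of $L$ up to sign, or if the norm is strictly convex, then $\pm b$ are the only shortest vectors of $Q_\mu L$. As $\det Q_\mu=\mu^{d-1}$, we get $\mu^{-(d-1)/d}b\in\cS$ for all $\mu>1$.

(b) For linearly independent $k,k'\in\Z^d$, the closed set of $A\in SL_d(\R)$ with $\norm{Ak}=\norm{Ak'}$ has empty interior, since we can stretch $Ak$ and shrink $Ak'$ slightly. By Baire's theorem, lattices with only one pair of shortest vectors are dense. As $\lambda_1$ is continuous, there are $b_j\in\cS$ with $\norm{b_j}\to h$, and we may assume $b_j/\norm{b_j}\to u$. Let $C$ consist of the positive multiples of the unit vectors at distance less than $1/2$ from $u$. By (a), the norms of points of $\cS\cap C$ cover $(0,h)$. For unit vectors $x,y\in C$ and $t\ge0$ we have
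\begin{equation}\label{cone}
\norm{x+ty}\ge(1+t)-t\norm{x-y}\ge1.
\end{equation}
This proves obtuseness, which is unaffected by positive rescaling of either vector.
\end{proof}

Let $\mathcal P$ be the set of primitive vectors $w=(q,p)\in\Z\times\Z^d$ with $q\ge1$. For $w\in\mathcal P$ and $f=(t,y)\in\R\times\R^d$ define
\[
\boldsymbol{\hat w}:=p/q,\qquad \boldsymbol{\pi_w(f)}:=q^{1/d}(t\hat w-y),\qquad \boldsymbol{L_w}:=\pi_w(\Z^{d+1}).
\]
The \textbf{Farey lattice} $L_w=q^{1/d}(\Z^d+\Z\hat w)$ is unimodular, and $\pi_w$ identifies it with $\Z^{d+1}/\Z w$. For $v\in\R^d$ and $w'=(q',p')\in\mathcal P$, direct substitution gives
\begin{align}
q^{1/d}(tv-y)&=\pi_w(f)+\frac tq\,q^{1/d}(qv-p),\label{err}\\
\pi_{w'}(f)&=\Big(\frac{q'}q\Big)^{1/d}\Big(\pi_w(f)-\frac t{q'}\,\pi_w(w')\Big).\label{change}
\end{align}
If $w'\ne w$, then $\pi_w(w')\neq0$, and therefore
\begin{equation}\label{sep}
\norm{\hat w-\hat w'}\ge\frac{\lambda_1(L_w)}{q^{1/d}q'}.
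\end{equation}

The next theorem is the inductive step. It says that $w$ has many successors $w'$ for which the lattice $L_{w'}$, with its marked vector $\pi_{w'}(w)$, is as close as we like to a given one.

\begin{Theorem}\label{step}
Let $m\in\N$ and let $K,K'\subset SL_d(\R)$ be compact sets, where $K'$ has nonempty interior. There are $\kappa>0$ and $N^*$ with the following property.

Let $w=(q,p)\in\mathcal P$ satisfy $L_w=G_0\Z^d$ for some $G_0\in K$. Let $z\in(\Z/m\Z)^{d+1}$ be independent of $w\bmod m$, and let $N\ge N^*$ be real. Then at least $\kappa N^d$ vectors $w'=(q',p')\in\mathcal P$ satisfy:
\begin{enumerate}[(3.1)]
\item $N\le q'/q\le2N$;
\item $w'\equiv z\pmod m$;
\item $L_{w'}=A'\Z^d$ and $\pi_{w'}(w)=A'e_1$ for some $A'\in K'$.
\end{enumerate}
\end{Theorem}

We deduce Theorem \ref{main} in a quantitative form, which will be used again in Section \ref{sec:dim}.

\begin{Proposition}\label{tree}
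Under the hypotheses of Theorem \ref{main}, there are positive numbers $\kappa_n,N_n^*$ with the following property. They depend only on the norm, on $m$ and on $(U_{n-1},U_n)$ (on $U_0$ when $n=0$). For any choice of $N_n\ge N_n^*$, there is a set $E$ of continuum many vectors satisfying (A), (B) and $N_n\le q_{n+1}/q_n\le2N_n$ for all $n$, with
\begin{equation}\label{dimlow}
\dim_HE\ \ge\ \frac d{d+1}\,\liminf_{n\to\infty}\frac{\sum_{j<n}\log(\kappa_jN_j^d)}{\sum_{j\le n+1}\log(2N_j)}.
\end{equation}
\end{Proposition}

\begin{proof}[Proof assuming Theorem \ref{step}]
A point of $U_n$ is the first column of a matrix in $SL_d(\R)$ whose lattice has no other shortest vector up to sign. A small compact neighbourhood $K_n$ of this matrix has the following property, for some $\eta_n\in(0,1)$. For $A\in K_n$ and $b=Ae_1$, the open $\eta_n$-ball around $b$ lies in $U_n$, and
\begin{equation}\label{margin}
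\norm b\ge2\eta_n,\qquad\norm{Ak}\ge\norm b+\eta_n\quad(k\in\Z^d\setminus\{0,\pm e_1\}).
\end{equation}
We choose $K_n$ and $\eta_n$ as functions of the set $U_n$ alone. Put $K_{-1}=\{I\}$ and $\eta_{-1}=1$. Let $\kappa_n,N_n^*$ be given by Theorem \ref{step} for $(K,K')=(K_{n-1},K_n)$, and increase $N_n^*$ so that
\[
N_n^*\ge\max\{3,\ 2/\eta_{n-1},\ (20h/\eta_{n-1})^d,\ (2/\kappa_n)^{1/d}\}.
\]

Fix $w_0=(1,p_0)\equiv z_0\pmod m$, so that $L_{w_0}=\Z^d$. Apply Theorem \ref{step} repeatedly, with $N=N_n$ and $z=z_{n+1}$ at step $n$. We obtain a tree of sequences $w_n=(q_n,p_n)$ in which each node of level $n$ has at least $\kappa_nN_n^d\ge2$ children, and finitely many in all.

\medskip\noindent\underline{\textbf{The limit of a branch.}}
Fix a branch and put $b_n=\pi_{w_{n+1}}(w_n)$. This is a shortest vector of $L_{w_{n+1}}$, so $\norm{b_n}\le h$. Since $\hat w_{n+1}-\hat w_n=b_n/(q_nq_{n+1}^{1/d})$, the limit $v=\lim\hat w_n$ exists, and $\norm{v-\hat w_n}\le2h/(q_nq_{n+1}^{1/d})$. Define $\alpha_n,\beta_n$ from $v$ and this branch by the formulas of the introduction. Then
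\begin{equation}\label{small}
\norm{\alpha_n}\le2hN_n^{-1/d}\le\eta_{n-1}/10 .
\end{equation}
By \eqref{err}, $\beta_n=b_n+(q_n/q_{n+1})\alpha_{n+1}$. Hence $\norm{\beta_n-b_n}\le\eta_n/10$, which gives $\beta_n\in U_n$ and $\norm{\beta_n}>\eta_n$. The numbers $\norm{q_nv-p_n}$ are positive and tend to $0$, so $v\notin\Q^d$.

\medskip\noindent\underline{\textbf{The branch consists of the best approximations.}}
Let $f=(t,y)$ be an integer vector with $0<t<q_{n+1}$, so that $\pi_{w_{n+1}}(f)\ne0$. If $\pi_{w_{n+1}}(f)\ne\pm b_n$, then \eqref{err}, \eqref{margin} and \eqref{small} give
\[
q_{n+1}^{1/d}\norm{tv-y}\ge\norm{b_n}+\tfrac9{10}\eta_n>\norm{\beta_n}.
\]
Otherwise $f=w_n$ or $f=w_{n+1}-w_n$. In the second case
\[
q_{n+1}^{1/d}\norm{tv-y}=\norm{\beta_n-\alpha_{n+1}}\ge\norm{\beta_n},
\]
because $\alpha_{n+1}$ is a positive multiple of $\beta_{n+1}$ and $(\beta_n,\beta_{n+1})$ is obtuse. As $q_{n+1}-q_n>q_n$, it follows that $p_n$ is the unique nearest integer point to $q_nv$, and that no denominator below $q_{n+1}$ does better than $q_n$. The denominator $q_{n+1}$ does better, since $\norm{\alpha_{n+1}}<\norm{\beta_n}$. By induction, $(w_n)$ is the sequence of best approximations of $v$. So (A) and (B) hold.

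\medskip\noindent\underline{\textbf{Separation and dimension.}}
Let $E$ be the set of limits of branches. Suppose that two branches, with limits $v$ and $v^*$, first differ at level $j$. Then $q_j/2\le q_j^*\le2q_j$, and $\lambda_1(L_{w_j})\ge2\eta_{j-1}$. By \eqref{sep} and \eqref{small},
\[
\norm{v-v^*}\ge\Big(1-\frac1{10}-\frac4{10}\Big)\eta_{j-1}\,q_j^{-1-1/d}\ge q_{j+1}^{-1-1/d}.
\]
In particular $E$ has the cardinality of the continuum.

Let $\nu$ be the probability measure on $E$ which divides the mass of each node equally among its children. Let $v\in E$ and $q_{n+2}^{-1-1/d}\le r<q_{n+1}^{-1-1/d}$. Every point of $E$ within distance $r$ of $v$ has the same $w_0,\dots,w_n$ as $v$. Thus the $r$-ball around $v$ has mass at most $\prod_{j<n}(\kappa_jN_j^d)^{-1}$, while $r\ge\prod_{j\le n+1}(2N_j)^{-1-1/d}$. So the lower local dimension of $\nu$ at each point of $E$ is at least the right side of \eqref{dimlow}. The mass distribution principle gives \eqref{dimlow}.
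\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{step}]
If we take $N_n\to\infty$, then $\alpha_n\to0$ by \eqref{small}, so no point of $E$ is badly approximable. If only finitely many sets $U_n$ occur, then $\kappa_n$ and $\eta_n$ are bounded below, and we may take $N_n=N$ for any large constant $N$. Then $\norm{\alpha_n}\ge(2N)^{-1/d}\eta_n$, so all points of $E$ are badly approximable. The right side of \eqref{dimlow} tends to $d^2/(d+1)$ as $N\to\infty$.
\end{proof}

\section{Proving Theorem \ref{step} -- choosing the vector $w'$}

For $N>0$ and a row vector $x=(x_2,\dots,x_d)\in\R^{d-1}$ put
\[
\boldsymbol{D_N}:=N^{-1/d}\,\mathrm{diag}(N,1,\dots,1),\qquad
\boldsymbol{H(x)}:=\begin{pmatrix}1&x\\0&I\end{pmatrix}.
\]
Note that $D_NH(x)D_N^{-1}=H(Nx)$. Let $\Gamma$ be the principal congruence subgroup of level $m$ in $SL_d(\Z)$. We use the equidistribution of expanding horospheres \cite[\S2.2]{KM} in the following form. For every ball $V\subset\R^{d-1}$ and every nonempty open set $O\subset SL_d(\R)/\Gamma$,
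\begin{equation}\label{horo}
\liminf_{N\to\infty}\ \mathrm{Leb}\{x\in V\mid D_NH(x)\Gamma\in O\}>0 .
\end{equation}
In this section, implied constants and the meaning of ``large $N$'' depend only on $K$, $K'$ and $m$.

Choose a nonempty, relatively compact, open set $\cU\subset SL_d(\R)$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{target}
AD_\rho^{-1}H(y)\in K'\quad\text{whenever }A\in\cU,\ 1\le\rho\le1+\varepsilon,\ |y|<\varepsilon .
\end{equation}
By Kronecker's theorem there are $x^0\in\R^{d-1}$ and $J\in\N$ such that the points $jmx^0$, $0\le j<J$, are $\varepsilon/2$-dense modulo $\Z^{d-1}$. Fix a ball $V$ around $x^0$ so small that, for each $x\in V$, the points $jmx$, $0\le j<J$, meet every open $\varepsilon$-ball modulo $\Z^{d-1}$.

We first choose the class of $w'$ modulo $w$, and then the multiple of $w$ to be added to it.

\medskip\noindent\underline{\textbf{A basis adapted to $z$.}}
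Lift the basis $-G_0$ of $L_w$ to $\Z^{d+1}$. This gives an integer $(d+1)\times d$ matrix $E_0$ whose columns complete $w$ to a basis of $\Z^{d+1}$, with $\pi_wE_0=-G_0$. Write $z\equiv s_0w+E_0k\pmod m$. By independence, $k$ is nonzero modulo every prime dividing $m$. Since $d\ge2$, it is congruent to the first column of a matrix $T_0\in SL_d(\Z)$. We can take $T_0$ in a fixed finite set $F$ of representatives of $SL_d(\Z)/\Gamma$. Put $E_1=E_0T_0$ and $G=G_0T_0$. Then
\begin{equation}\label{adapt}
\pi_wE_1=-G,\qquad z\equiv s_0w+E_1e_1\pmod m,
\end{equation}
and $G$ lies in the compact set $KF$.

\begin{Lemma}\label{columns}
For large $N$, the matrices $T\in\Gamma$ which satisfy
\begin{equation}\label{shape}
GT=AD_NH(x)\quad\text{for some }A\in\cU,\ x\in V
\end{equation}
have $\gg N^{d-1}$ different first columns.
\end{Lemma}

\begin{proof}
By compactness of $KF$, there is a finite family of nonempty open subsets of $SL_d(\R)/\Gamma$ such that, for each $G\in KF$, the set $\cU^{-1}G\Gamma/\Gamma$ contains one of them. By \eqref{horo}, for large $N$ the set of $x\in V$ for which \eqref{shape} holds with some $T$ and $A$ has measure $\gg1$.

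If $(A,x)$ and $(\tilde A,\tilde x)$ give the same $T$, then $H(N(\tilde x-x))=\tilde A^{-1}A$ is bounded, so $|\tilde x-x|\ll1/N$. Hence there are $\gg N^{d-1}$ matrices $T$.

Now suppose that they give matrices $T$ and $\tilde T$ with the same first column. Then
\[
T^{-1}\tilde T=H(-x)\,D_N^{-1}(A^{-1}\tilde A)D_N\,H(\tilde x)
\]
fixes $e_1$, and therefore so does $A^{-1}\tilde A$. Conjugating a matrix that fixes $e_1$ by $D_N^{-1}$ divides its upper right block by $N$ and changes nothing else. So the integer matrix $T^{-1}\tilde T$ is bounded. Thus each first column belongs to $O(1)$ matrices $T$.
\end{proof}

\noindent\underline{\textbf{The lattice $L_{w'}$.}}
Fix $T,A,x$ as in \eqref{shape}. Let $f_1,\dots,f_d$ be the columns of $E_1T$, let $t_j$ be the first coordinate of $f_j$, and put $\tau=(\tau_2,\dots,\tau_d)$ with $\tau_j=t_j/q$. Consider
\[
w'=f_1+sw,\qquad s\equiv s_0\pmod m .
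\]
Then $w',w,f_2,\dots,f_d$ is a basis of $\Z^{d+1}$. Also $w'\equiv z\pmod m$, by \eqref{adapt} and because $T\in\Gamma$. As $s$ varies, $N':=q'/q=t_1/q+s$ runs through an arithmetic progression with difference $m$. We consider only $s$ for which $\rho:=N'/N$ lies in $[1,1+\varepsilon]$. By \eqref{adapt} and \eqref{shape},
\[
\pi_w(w')=-N^{1-1/d}Ae_1,\qquad \pi_w(f_j)=-N^{-1/d}A(Nx_je_1+e_j)\quad(j\ge2).
\]
Substituting this in \eqref{change}, we get
\[
\pi_{w'}(w)=\rho^{1/d-1}Ae_1,\qquad
\pi_{w'}(-f_j)=\rho^{1/d}Ae_j+\rho^{1/d-1}(N'x_j-\tau_j)Ae_1 .
\]
These vectors are the columns of $AD_\rho^{-1}H(N'x-\tau)$, and they form a basis of $L_{w'}$.

\medskip\noindent\underline{\textbf{The choice of $s$.}}
By the choice of $V$, among any $J$ consecutive terms $N'$ of the progression there is one with $N'x-\tau\equiv y\pmod{\Z^{d-1}}$ for some $|y|<\varepsilon$. For such a term put $A'=AD_\rho^{-1}H(y)$. Then $A'\in K'$ by \eqref{target}, $L_{w'}=A'\Z^d$, and $\pi_{w'}(w)=A'e_1$. For large $N$, there are at least $\varepsilon N/(2mJ)$ such terms in $[N,(1+\varepsilon)N]$.

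Different pairs $(Te_1,s)$ give different vectors $w'$. By Lemma \ref{columns}, we obtain $\gg N^d$ vectors satisfying (3.1)--(3.3). This proves Theorem \ref{step}, and with it Theorem \ref{main}. \qed

\section{Necessary conditions and the planar case}

In this section $(w_n)$ is the sequence of best approximations of an arbitrary $v\notin\Q^d$. We shall repeatedly use that
\begin{equation}\label{best}
\norm{tv-y}\ge r_n\quad\text{for all }(t,y)\in\Z^{d+1}\text{ with }0<|t|<q_{n+1}.
\end{equation}

\begin{Lemma}\label{farey}
\begin{enumerate}[(a)]
\item The pair $w_n,w_{n+1}$ extends to a basis of $\Z^{d+1}$.
\item We have $\norm{\pi_{w_{n+1}}(w_n)-\beta_n}\le\norm{\alpha_{n+1}}<\norm{\beta_n}$.
\item For large $n$ we have $\lambda_1(L_{w_{n+1}})\ge\norm{\beta_n}-\frac12\norm{\alpha_{n+1}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is well known (see \cite{La}). The two vectors are not proportional, since $q_{n+1}>q_n$ and $r_{n+1}<r_n$. Any integer point of the triangle with vertices $0,w_n,w_{n+1}$, other than a vertex, would violate \eqref{best}. So the two vectors generate all the integer points of their plane.

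Part (b) follows from \eqref{err} and $r_{n+1}<r_n$. For (c), write a shortest vector of $L_{w_{n+1}}$ as $\pi_{w_{n+1}}(t,y)$ with $|t|\le q_{n+1}/2$. For large $n$ we have $t\ne0$, since otherwise its norm is at least $q_{n+1}^{1/d}\lambda_1(\Z^d)>h$. Now apply \eqref{err} and \eqref{best}.
\end{proof}

Part (a) shows that the independence condition in Theorem \ref{main} is necessary. The following is the geometric counterpart. Its hypothesis $\alpha_{n+1}\to0$ holds in particular if $\beta_{n+1}\to0$.

\begin{Proposition}\label{nec}
Suppose that along a subsequence $\alpha_{n+1}\to0$ and $\beta_n\to b\ne0$. Then $b$ is a shortest vector of a unimodular lattice, so $\norm b\le h$. If also $\beta_{n+1}/\norm{\beta_{n+1}}\to u$ along this subsequence, then $(b,u)$ is obtuse.
\end{Proposition}

\begin{proof}
By Lemma \ref{farey}, $\pi_{w_{n+1}}(w_n)\to b$ and $\lambda_1(L_{w_{n+1}})\to\norm b$. By Mahler's compactness criterion, the lattices $L_{w_{n+1}}$ have a limit point. It contains $b$ as a shortest vector.

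Applying \eqref{best} to $w_{n+1}-w_n$ gives $\norm{\beta_n-\alpha_{n+1}}\ge\norm{\beta_n}$. By convexity, $\norm{\beta_n-tu_n}\ge\norm{\beta_n}$ for all $t\ge\norm{\alpha_{n+1}}$, where $u_n=\beta_{n+1}/\norm{\beta_{n+1}}$. Fix $t>0$ and pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lengths}]
With $C$ as in Lemma \ref{star}, apply Theorem \ref{main} to
\begin{equation}\label{Un}
U_n=(-1)^n\{b\in\cS\cap C\mid\norm b\in\operatorname{int}I_n\}.
\end{equation}
Put $k_0=1$, and take $z_n=(k_n,e_1)$ for even $n$ and $z_n=(k_n,e_2)$ for odd $n$. Consecutive $z_n$ are then independent. If $\inf|I_n|>0$, we first shrink the $I_n$ so that only finitely many intervals occur.

For optimality, let $M>h$, and let $I_{2n}$ shrink to $M$ and $I_{2n+1}$ shrink to $0$. A vector with $\norm{\beta_n}\in I_n$ for all $n$ would contradict Proposition \ref{nec}.
\end{proof}

\begin{Lemma}\label{chord}
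Let $d=2$ and $\norm u=1$. If $0<r<\cA(u)^{-1/2}$, then $ru\in\cS$. If $r>\cA(u)^{-1/2}$, then $ru$ is not a shortest vector of any unimodular lattice. The function $\cA$ is continuous.
\end{Lemma}

\begin{proof}
For $a\ge0$, let $\ell(a)$ be the length, in the given norm, of the chord $\{x\in B\mid\det(u,x)=a\}$. On the interval where the chord is nonempty, $\ell$ is concave, and $\ell(0)=2$. The number $\cA(u)$ is the largest $a$ with $\ell(a)\ge1$.

If $0<a<\cA(u)$, then $\ell(a)>1$ and the open chord lies in the interior of $B$. So every lattice of covolume $a$ having $u$ as a primitive vector has a nonzero point of norm less than $1$.

If $a>\cA(u)$, there is an $x$ with $\det(u,x)=a$ such that $x+\Z u$ misses $B$. The lines $\det(u,\cdot)=ka$ with $k\ge2$ also miss $B$, for otherwise concavity would give $\ell(a)\ge\ell(0)/2=1$. So $\pm u$ are the only shortest vectors of $\Z u+\Z x$.

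Rescaling by $r=a^{-1/2}$ proves the first two assertions. Finally, the convex set $B\cap(B+u)$ has the interior point $u/2$, so it varies continuously with $u$. Hence so does $\cA(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Let $u\in\Omega$ attain $M(\Omega)$. Choose an open sector $C\subset\Omega$ which lies in an open quadrant, has $u$ in its closure, and has all its unit vectors within distance $1/2$ of $u$. Then \eqref{cone} holds on $C$. By Lemma \ref{chord}, the norms of the points of $\cS\cap C$ cover $(0,M(\Omega))$. Now use \eqref{Un} as before.

For optimality, let $I_{2n}$ shrink to $M$ and $I_{2n+1}$ shrink to $0$. If a corresponding $v$ exists, Proposition \ref{nec} gives a shortest vector $b\in\Omega$ of a unimodular lattice with $\norm b=M$. By Lemma \ref{chord}, $M\le M(\Omega)$.
\end{proof}

\section{Proving Theorem \ref{limit} -- the set of limits}\label{sec:ba}

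We first prove (C). Let $v$ be badly approximable, and suppose $\norm{\beta_n}\to c$. We will show that a limit of the sequence of best approximations is periodic, and that periodicity is possible only in the Euclidean plane. Define
\[
\boldsymbol{\Lambda_v}:=\{(t,tv-y)\mid(t,y)\in\Z^{d+1}\},\qquad \boldsymbol{g_s}(t,\xi):=(e^{-ds}t,e^s\xi).
\]
There is a $\mu>0$ such that $|t|\,\norm\xi^d\ge\mu$ for all $(t,\xi)\in\Lambda_v$ with $t\ne0$. In particular $c>0$. Applying this inequality to $w_n$ and to $w_{n+1}-w_n$, we get for large $n$
\[
\frac{q_n}{q_{n+1}}\ge\frac{\mu}{2c^d},\qquad 1-\frac{q_n}{q_{n+1}}\ge\frac{\mu}{2^{d+1}c^d}.
\]
So there are constants with $1<\Theta_1\le q_{n+1}/q_n\le\Theta_2$ for large $n$.

Let $\boldsymbol Y$ be the set of limit points of $g_s\Lambda_v$ as $s\to+\infty$, in the space of unimodular lattices. By Mahler's criterion, $Y$ is nonempty and compact. It is invariant under every $g_s$. All nonzero vectors of lattices in $Y$ satisfy $|t|\,\norm\xi^d\ge\mu$, and in particular have $t\ne0$.

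A \textbf{chain} of $\Lambda\in Y$ is a sequence $x_n=(t_n,\xi_n)\in\Lambda$, $n\in\Z$, such that for all $n$:
\begin{enumerate}[(C1)]
\item $t_n>0$ and $\Theta_1\le t_{n+1}/t_n\le\Theta_2$;
\item $t_{n+1}\norm{\xi_n}^d=c^d$;
\item no nonzero $(t,\xi)\in\Lambda$ has $|t|<t_{n+1}$ and $\norm\xi<\norm{\xi_n}$.
\end{enumerate}
The maps $g_s$ send chains to chains. The three conditions are preserved under limits. So the set of pairs consisting of a lattice in $Y$ and a chain of it with $1\le t_0\le\Theta_2$ is compact, with termwise convergence of chains.

\begin{Lemma}\label{chain}
Every $\Lambda\in Y$ has a chain, which is unique up to a shift of the index. There is a $J$ such that any $J$ consecutive terms of any chain span $\R^{d+1}$.
\end{Lemma}

\begin{proof}
Let $\Lambda=\lim g_{s_k}\Lambda_v$, and choose $n_k$ with $1\le e^{-ds_k}q_{n_k}\le\Theta_2$. For each $j\in\Z$, the vectors $g_{s_k}(q_{n_k+j},\,q_{n_k+j}v-p_{n_k+j})$ are bounded as $k\to\infty$. Along a subsequence they converge for every $j$. By \eqref{best}, the limits form a chain.

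For uniqueness, we show that the terms of a chain are exactly the $(t,\xi)\in\Lambda$ with $t>0$ for which no nonzero $(t',\xi')\in\Lambda$ has $|t'|<t$ and $\norm{\xi'}\le\norm\xi$. The term $x_n$ has this property by (C3) for $n-1$, since $\norm{\xi_n}<\norm{\xi_{n-1}}$. Conversely, let $(t,\xi)$ have the property, and take $n$ with $t_n\le t<t_{n+1}$. By (C3), $\norm\xi\ge\norm{\xi_n}$, so $t=t_n$. Then $(t,\xi)-x_n$ has first coordinate $0$, and hence vanishes.

If there is no such $J$, then compactness gives a chain of some $\Lambda\in Y$ whose terms $x_n$, $n\ge0$, span a subspace $W$ of dimension $k\le d$. This subspace contains $\lim x_n/t_n=(1,0)$. So $g_s$ preserves $W$ and multiplies volume in $W$ by $e^{(k-1-d)s}$, which tends to $0$ as $s\to\infty$. As $\Lambda\cap W$ is a lattice in $W$, Minkowski's theorem shows that $g_s\Lambda$ has arbitrarily short nonzero vectors. This contradicts the compactness of $Y$.
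\end{proof}

Write elements of $SL_{d+1}(\R)$ in blocks of sizes $1$ and $d$:
\begin{equation}\label{blocks}
A=\begin{pmatrix}a&\phi\\u&Z\end{pmatrix},\qquad
g_sAg_{-s}=\begin{pmatrix}a&e^{-(d+1)s}\phi\\e^{(d+1)s}u&Z\end{pmatrix}.
\end{equation}
Let $\cO_\delta$ be the set of $A$ such that all entries of $A-I$ have absolute value less than $\delta$.

\begin{Lemma}\label{rigid}
There is a $\delta\in(0,1/2)$ with the following property. Suppose that $\Lambda,A\Lambda\in Y$ and $A\in\cO_\delta$, and let $(x_n)$ be the chain of $\Lambda$. Then $\phi=0$. Moreover, whenever $t_n\le1$, the vectors $Ax_n,Ax_{n+1}$ are consecutive terms of the chain of $A\Lambda$.
\end{Lemma}

\begin{proof}
We first claim that, for some $\delta_0>0$, the last conclusion holds when $A\in\cO_{\delta_0}$ and $t_n=1$. If not, take counterexamples $\Lambda_k,A_k$ with $A_k\to I$, indexed so that $n=0$. Passing to a subsequence, $\Lambda_k\to\Lambda\in Y$, and the chains $(x_j^k)$ of $\Lambda_k$ converge to a chain $(x_j)$ of $\Lambda$. Also $A_k\Lambda_k\to\Lambda$. By compactness and uniqueness, along a further subsequence the suitably indexed chains $(\tilde x_j^k)$ of $A_k\Lambda_k$ converge to $(x_j)$ too. Thus $A_kx_j^k-\tilde x_j^k$ is a vector of $A_k\Lambda_k$ which tends to $0$. So it vanishes for $j=0,1$ and large $k$. This is a contradiction, and the claim follows.

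Since $Y$ is invariant, the claim gives the following whenever $\Lambda,A\Lambda\in Y$:
\begin{equation}\label{follow}
e^{ds}=t_n,\ \ g_sAg_{-s}\in\cO_{\delta_0}\quad\Longrightarrow\quad Ax_n,Ax_{n+1}\text{ are consecutive terms.}
\end{equation}

Now suppose that $\Lambda_k,A_k\Lambda_k\in Y$, $A_k\to I$, and $\phi_k\ne0$ for all $k$. Choose $s_k\to-\infty$ with $e^{-(d+1)s_k}|\phi_k|=1$. By \eqref{blocks}, along a subsequence,
\[
g_{s_k}\Lambda_k\to\Lambda\in Y,\qquad g_{s_k}A_kg_{-s_k}\to A=\begin{pmatrix}1&\phi\\0&I\end{pmatrix},\quad\phi\neq0,
\]
and $A\Lambda\in Y$. For this $A$ we have $g_sAg_{-s}\to I$ as $s\to+\infty$. So by \eqref{follow}, for all large $n$, the vectors $Ax_n=(t_n+\phi\xi_n,\xi_n)$ and $Ax_{n+1}$ are consecutive terms of a chain. Condition (C2) for both chains gives
\[
(t_{n+1}+\phi\xi_{n+1})\norm{\xi_n}^d=c^d=t_{n+1}\norm{\xi_n}^d .
\]
Thus $\phi\xi_n=0$ for all large $n$, contradicting the spanning assertion of Lemma \ref{chain}.

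Hence $\phi=0$ as soon as $\delta\le\delta_0$ is small enough. Then $g_sAg_{-s}\in\cO_\delta$ for all $s\le0$, by \eqref{blocks}, and \eqref{follow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(C)]
Take any $\Lambda_0\in Y$. The sequence $(g_j\Lambda_0)_{j\in\N}$ has a convergent subsequence. So there are $\Lambda\in Y$, $s\ge1$ and $A\in\cO_\delta$ with $g_s\Lambda=A\Lambda$. The matrix $P=g_{-s}A$ preserves $\Lambda$ and has determinant $1$. By Lemma \ref{rigid}, it multiplies first coordinates by $\lambda:=e^{ds}a>1$.

Index the chain of $\Lambda$ so that $t_0\le1$. By Lemma \ref{rigid}, $P$ sends $x_n,x_{n+1}$ to consecutive terms of this same chain for each $n\le0$. So there is an integer $\ell$ with $Px_n=x_{n+\ell}$ for all $n\le0$, and $\ell\ge1$ because $\lambda>1$. Consequently
\begin{equation}\label{period}
P^{-j}x_n=x_{n-j\ell},\qquad t_{n-j\ell}=\lambda^{-j}t_n\qquad(n\le0,\ j\ge0).
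\end{equation}
By (C1) and (C2), $P^{-j}x_n=O(\lambda^{j/d})$ for each fixed $n\le0$. These $x_n$ span $\R^{d+1}$, so every eigenvalue of $P$ has modulus at least $\lambda^{-1/d}$. One eigenvalue is $\lambda$, and $\det P=1$. Therefore the other $d$ eigenvalues have modulus exactly $\lambda^{-1/d}$.

The characteristic polynomial of $P$ lies in $\Z[X]$. It is irreducible, since a nonconstant monic factor not vanishing at $\lambda$ would have a nonzero constant term of modulus less than $1$. Let $\zeta\neq\lambda$ be a root, and let $\sigma$ be an automorphism of the splitting field with $\sigma\zeta=\lambda$. Applying $\sigma$ to the relation $(\zeta\bar\zeta)^d\lambda^2=1$ gives
\[
1=\lambda^d\,|\sigma\bar\zeta|^d\,|\sigma\lambda|^2\ge\lambda^{d-1-2/d}.
\]
This forces $d=2$, and then $|\sigma\bar\zeta|=\lambda^{-1/2}$.

In particular $|\sigma(\zeta/\bar\zeta)|\ne1$, so $\zeta/\bar\zeta$ is not a root of unity. Hence $P^{-1}$ acts on the invariant plane $t=0$ as $\lambda^{1/2}R$, where $R$ is conjugate to a rotation of infinite order. Write $x_{-1}=x'+(0,\xi)$ with $Px'=\lambda x'$. By \eqref{period} and (C2), the vector $\lambda^{-j/2}\xi_{-1-j\ell}$ equals $R^j\xi+o(1)$ and has norm $\norm{\xi_{-1}}>0$ for every $j\ge0$. The limit points of $R^j\xi$ fill an ellipse centred at $0$, and the norm is constant on this ellipse. So the norm comes from an inner product.
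\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(A)]
Corollary \ref{lengths} gives $[0,h]\subset\mathbb D^{\lim}$. Conversely, let $\norm{\beta_n}\to c$. If $v$ is not badly approximable, then $\alpha_{n+1}\to0$ along a subsequence, and Lemma \ref{farey}(c) gives $c\le h$. If $v$ is badly approximable, then $d=2$ by (C), and $c\le\gamma=h$ by \cite{CR,Yeh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Since $\mathbb D=[0,\gamma]$ by \cite{AW}, only the example remains. Dutour Sikiri\'c and van Woerden \cite{DW} proved that the laminated lattice $\Lambda_9$ is, up to similarity, the unique densest lattice in $\R^9$. At covolume $1$, it has Euclidean minimum $\sqrt2$ and $272$ minimal vectors. Writing $|\cdot|$ for the Euclidean norm, put
\[
\norm x=\max\Big\{\tfrac23|x|,\ \tfrac12\max_{i<j}(|x_i|+|x_j|)\Big\}.
\]
If $|x|\le\sqrt2$, then $\norm x<1$ unless $x$ is one of the $144$ vectors $\pm e_i\pm e_j$. A unimodular lattice with $\lambda_1\ge1$ would therefore have Euclidean minimum at least $\sqrt2$, and at most $144$ vectors of length $\sqrt2$. There is no such lattice, so $h<1$.

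Now let $L=\{x\in\Z^9\mid\sum x_i\text{ is even}\}$ and $y=(\frac12,\dots,\frac12)$. The nonzero points of $L$ and all points of $L\pm y$ have $\norm x\ge1$. So the unimodular lattice in $\R\times\R^9$ generated by $\{0\}\times L$ and $(\frac12,y)$ has no nonzero point in the interior of $[-1,1]\times B$. Hence $\gamma\ge1>h$.
\end{proof}

\noindent\textbf{Remark 3.} Whether $h=\gamma$ is a case of Cassels' question on critical determinants of products. Gargava \cite{Ga} answered that question using a product of two four-dimensional balls.

\section{Proving Theorem \ref{limit} -- Hausdorff dimension}\label{sec:dim}

The vectors with $\norm{\beta_n}\to0$ are the singular vectors outside $\Q^d$. They form a set of dimension $d^2/(d+1)$ by \cite{Ch,CC}. It remains to treat positive limits.

\medskip\noindent\underline{\textbf{The lower bound.}}
Let $0<c\le h$. With $C$ as in Lemma \ref{star}, define the nonempty open sets
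\[
V_k=\{b\in\cS\cap C\mid c-1/k<\norm b<c+1/k\}.
\]
We use Proposition \ref{tree} with $m=1$. For each $k$, there are finitely many ways to choose $U_{n-1},U_n$ (or $U_0$ alone) among $\pm V_1,\dots,\pm V_k$. So there is an increasing sequence $M_k\to\infty$ such that $N_n^*\le M_k$ and $\kappa_n\ge M_k^{-1/k}$ for all these choices.

Let $k(n)$ be nondecreasing and tend to infinity so slowly that $\log M_{k(n)}=o(n)$. Take $U_n=(-1)^nV_{k(n)}$ and $N_n=M_{k(n)}$. Every $v\in E$ has $\norm{\beta_n}\to c$. Moreover $\log(\kappa_jN_j^d)/\log(2N_j)\to d$, and the last two terms in the denominator of \eqref{dimlow} are $o(n)$. Thus $\dim_HE\ge d^2/(d+1)$.

\medskip\noindent\underline{\textbf{The upper bound.}}
It is enough to prove the next proposition. Indeed, countably many of the sets in it, with $c_0$ and $c$ rational, cover all Dirichlet converging vectors with positive limit.

\begin{Proposition}
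Let $c_0>0$ and $s>d^2/(d+1)$. There is an $\varepsilon>0$ such that, for every $c\in[c_0,h]$, the set of $v$ with $c\le\norm{\beta_n}\le c+\varepsilon$ for all large $n$ has Hausdorff dimension at most $s$.
\end{Proposition}

\begin{proof}
Put $\sigma=s(1+1/d)>d$. Implied constants depend only on the norm, $c_0$ and $s$. We will choose $\varepsilon\le1$. Let $\cW=\{w\in\mathcal P\mid\lambda_1(L_w)\ge c_0/2\}$. Call a pair $(v,n)$ \textbf{good} if for all $j\ge n$
\[
c\le\norm{\beta_j}\le c+\varepsilon,\qquad w_j\in\cW,\qquad\norm{\pi_{w_{j+1}}(w_j)}\le2(h+1).
\]
By Lemma \ref{farey}, each $v$ in our set belongs to a good pair. For a good pair and $j\ge n$,
\begin{equation}\label{ball}
\norm{v-\hat w_j}\le(h+1)\,q_j^{-1-1/d}.
\end{equation}

Given $w=(q,p)\in\cW$ and $N\ge1$, we have
\begin{equation}\label{count}
\#\{w'\in\mathcal P\mid N\le q'/q<2N,\ \norm{\pi_{w'}(w)}\le2(h+1)\}\ll N^d .
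\end{equation}
Indeed, by \eqref{change}, $\pi_w(w')=-(q'/q)^{1-1/d}\pi_{w'}(w)$ is a point of $L_w$ of norm $\ll N^{1-1/d}$. There are $\ll N^{d-1}$ such points, and each of them comes from at most $N+1$ vectors $w'$.

Let $2\le R_0<R$ be powers of $2$, to be chosen, and put $\varepsilon=R^{-1-1/d}$. For a good pair $(v,n)$ define an index $n^+>n$ as follows. If $q_{n+1}\ge R_0q_n$, let $n^+=n+1$. Otherwise, let $n^+$ be the least index with $q_{n^+}\ge Rq_n$. For $w=(q,p)\in\cW$, let $F(w)$ be the set of all vectors $w_{n^+}$ arising from good pairs with $w_n=w$. We claim that $R_0$ and $R$ can be chosen so that
\begin{equation}\label{sum}
\sum_{w'\in F(w)}(q/q')^\sigma\le1\qquad(w\in\cW).
\end{equation}
Below, $M$ and $N$ run over $1,2,4,\dots$

By \eqref{count}, the first case contributes $\ll\sum_{N\ge R_0}N^{d-\sigma}$. Fix $R_0$ so that this contribution is at most $1/2$.

In the second case, \eqref{count} shows that $q_{n+1}$ takes $\ll R_0^d$ values. Fix one of them. Then $v$ lies within $\varepsilon q^{-1-1/d}$ of the sphere $\Sigma$ with centre $\hat w$ and radius $c/(q\,q_{n+1}^{1/d})\le hq^{-1-1/d}$. Put $k=n^+-1$, and take $M,N$ with
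\[
M\le q_k/q<2M,\qquad N\le q_{k+1}/q_k<2N .
\]
Then $M\le R<4MN$. Let $\delta=(Mq)^{-1-1/d}$. By \eqref{ball} and the choice of $\varepsilon$, the point $\hat w_k$ lies within $O(\delta)$ of $\Sigma$. By \eqref{sep}, the possible points $\hat w_k$ are at mutual distances $\gg\delta$. The $O(\delta)$-neighbourhood of $\Sigma$ has volume $\ll\delta\,q^{-(1+1/d)(d-1)}$. So the number of possible $w_k$ is
\[
\ll M^{(1+1/d)(d-1)}\le M^d .
\]
For each of them there are $\ll N^d$ possible $w_{k+1}$, by \eqref{count}. The second case therefore contributes
\[
\ll R_0^d\sum_{4MN>R}(MN)^{d-\sigma}.
\]
This is the tail of a convergent series, so the contribution is at most $1/2$ when $R$ is large. This proves \eqref{sum}.

If $(v,n)$ is good, then so is $(v,n^+)$. Fix $w\in\cW$ and iterate $F$. By \eqref{ball} and \eqref{sum}, for every $j$, the vectors $v$ belonging to a good pair with $w_n=w$ are covered by balls of radii $(h+1)(q')^{-1-1/d}$, where $q'\ge2^jq$ and $\sum(q')^{-\sigma}\le q^{-\sigma}$. So these $v$ form a set of finite $s$-dimensional Hausdorff measure. As $\cW$ is countable, the proposition follows.
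\end{proof}

This proves part (B), and completes the proof of Theorem \ref{limit}.

\end{document}
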